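\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[arrow,matrix,curve]{xy}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Set}{\textnormal{Set}}
\newcommand{\Cat}{\textnormal{Cat}}
\newcommand{\twocat}{\textnormal{2-Cat}}
\newcommand{\GCat}{\textnormal{Gray-Cat}}
\newcommand{\atwo}{\mathbf{2}}
\newcommand{\athree}{\mathbf{3}}
\newcommand{\Sph}{\mathsf{S}}
\newcommand{\pr}{\mathrm{pr}}

\title{A homotopical obstruction to iterating\\ the Gray tensor product}
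\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crans proposed to obtain semistrict $n$-categories by iterated enrichment over
analogues of the Gray tensor product that are not required to be closed. We show
that this cannot produce all weak $n$-categories once $n\geq 7$, as long as the
tensor products keep two features of Gray's: constraint cells are isomorphisms,
and interchangers compose strictly. The second feature is needed only for the
tensor product of Gray-categories. In particular the $7$-type of $S^3\vee S^3$
has no such model, even with weak inverses.
\end{abstract}

\section{Introduction}

Enriching in sets gives categories, enriching in categories gives 2-categories,
and enriching in 2-categories with the Gray tensor product $\otimes_p$
\cite{Gray} gives Gray-categories. The last step has the following properties.
\begin{enumerate}
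\item[(1)] The constraint cells of $A\otimes_p B$ are \emph{isomorphisms}. The
basic one is the interchanger $\sigma(f,g)$ filling the square spanned by 1-cells
$f$ of $A$ and $g$ of $B$.
\item[(2)] The interchangers are \emph{cubical}: $\sigma(ff',g)$ and
$\sigma(f,gg')$ are equal to the evident pastings of two squares.
\item[(3)] No generality is lost, since every weak 3-category is equivalent to a
Gray-category \cite{GPS}.
\end{enumerate}
The first two properties make Gray-categories easy to calculate with, and the
third makes this worthwhile. One would like to continue, by putting a similar
tensor product on $\GCat$, enriching in it, and so on, until there is a notion of
semistrict $n$-category satisfying (3) for every $n$.

Street \cite{Street} conjectured that something of this kind could be done with
biclosed tensor products. An argument of Dolan, which is recounted and greatly
extended by Bourke and Gurski \cite{BG}, shows that biclosedness is already
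unattainable on $\GCat$. The difficulty lies in the grid
\begin{equation}\label{eq:grid}
\begin{gathered}
\xymatrix@R=1.3pc@C=1.7pc{
\cdot\ar[r]^{f}\ar[d]_{g}\ar@{}[dr]|{\theta} & \cdot\ar[r]^{f'}\ar[d] & \cdot\ar[d]\\
\cdot\ar[r]\ar[d]_{g'} & \cdot\ar[r]\ar[d]\ar@{}[dr]|{\theta'} & \cdot\ar[d]\\
\cdot\ar[r] & \cdot\ar[r] & \cdot}
\end{gathered}
\end{equation}
of four interchangers. By (2) its two pastings must agree, so the diagonal 2-cells
$\theta$ and $\theta'$ must commute strictly, which 2-cells in a Gray-category
need not do. Crans \cite{Crans99} had chosen to give up closedness and to impose
the missing equation as a relation. He obtained a monoidal structure on $\GCat$.
Its pseudo variant defines his 4-dimensional \emph{teisi}, and teisi of higher
dimension were put forward as semistrict $n$-categories \cite{Crans00,Crans01}.
The results of \cite{BG} assume cocontinuity, and say nothing against this
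proposal. Later work has explored lax \cite{BCW} and skew \cite{BL,BL26} monoidal
structures; see \cite{BL26} for the place of 4-teisi among the resulting notions
of 4-category.

We prove that (1), (2) and (3) cannot all be maintained, whether or not the tensor
products are closed. Suppose that the tensor product on $\GCat$ is cubical, and
continue the enrichment with \emph{any} tensor products whose constraint cells are
invertible. Then, for every $n\geq 7$, the fundamental $n$-groupoid of
$S^3\vee S^{n-4}$ is not equivalent to any of the resulting $n$-categories. More
generally, a cubical tensor product in any dimension $m\geq 3$ causes a failure
in dimension $m+4$.

Here is the idea. Let $s$ be a 2-cell from an identity to itself. Its interchanger
with itself represents the composite $s\eta$ with the Hopf map, and the
interchanger of that cell with itself represents $s\eta^2$. If $s$ has a strict
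inverse then $s\eta$ can be placed in both diagonal positions of \eqref{eq:grid},
and so $s\eta^2=0$. This is no contradiction yet, because the cells of a model of
a homotopy type need only be weakly invertible, and one may hope to avoid strict
inverses altogether. The main point is that (1) makes this impossible. Given two
3-cells $a,b$ with identity boundary, the Eckmann--Hilton argument supplies two
isomorphisms $ab\cong ba$, and then two isomorphisms between these. Whatever $a$
and $b$ may be, the outcome is a sphere of \emph{strictly invertible} cells, and
it represents the Whitehead product $[a,b]$. Hence $[a,b]\eta^2=0$, which is false
in $S^3\vee S^3$.

The higher tensor products that Crans' proposal calls for have not, to our
knowledge, been constructed, so we work axiomatically. The axioms are given in
Section~\ref{sec:towers}, and Section~\ref{sec:discs} explains how cells give rise
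to maps of discs and spheres. In Section~\ref{sec:whitehead} we represent
Whitehead products by invertible cells. The main result is Theorem~\ref{thm:main}
in Section~\ref{sec:cubical}, and Corollaries~\ref{cor:wedge} and~\ref{cor:crans}
draw the consequences for semistrictification. We end by comparing the argument
with its closest precedent, Simpson's theorem on strict 3-groupoids
\cite{Simpson}. We do not decide what happens in dimensions 5 and 6, nor whether
iterated enrichment can succeed once (1) or (2) is dropped.

\section{Towers of tensor products}\label{sec:towers}

\subsection{Towers and their cells.}
A \emph{tower of height $n$} consists of categories $\V_0=\Set,\V_1,\dots,\V_n$
and, for each $m<n$, a monoidal structure $\otimes$ on $\V_m$ whose unit is the
terminal object $1$, such that $\V_{m+1}$ is the category of small
$\V_m$-categories. We assume no symmetry, no closedness and no preservation of
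colimits. The towers of most interest begin with
\[
(\Set,\times),\qquad (\Cat,\times),\qquad (\twocat,\otimes_p),\qquad \V_3=\GCat.
\]

The \emph{0-cells} of $X\in\V_m$ are its objects, or its elements if $m=0$, and
they correspond to morphisms $1\to X$. The \emph{$(k+1)$-cells} of $X$ are the
$k$-cells of its homs $X(x,y)$. We write composition in diagrammatic order,
\[
\mu:X(x,y)\otimes X(y,z)\longrightarrow X(x,z).
\]
Juxtaposition denotes the composite $fg$ of 1-cells and the whiskerings $f\theta$
and $\theta g$ of a higher cell. A dot denotes the composite $\theta\cdot\theta'$
of 2-cells inside a hom. Each iterated hom has an underlying category, so we can
speak of identity cells and of invertible cells in each positive dimension.
\emph{Invertible always means strictly invertible.} Morphisms of $\V_m$ preserve
all of this structure.

As the unit is terminal there are projections $p_1:A\otimes B\to A$ and
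$p_2:A\otimes B\to B$. Objects $x\in A$ and $y\in B$ give morphisms
$x\otimes-:B\to A\otimes B$ and $-\otimes y:A\to A\otimes B$.

If $X\in\V_{m+1}$ has a base object $*$, we put $\Omega X=X(*,*)\in\V_m$, based at
the identity. A \emph{spherical $k$-cell} of $X$ is an object of $\Omega^kX$. A
pointed morphism is \emph{constant} if it factors through $1$.

\subsection{Invertible constraints.}
A \emph{constraint cell} of $A\otimes B$ is a cell whose two projections are
identities. Given 1-cells $f:x\to x'$ in $A$ and $g:y\to y'$ in $B$, an
\emph{interchanger} for $f$ and $g$ is a constraint 2-cell
\[
(f\otimes y)(x'\otimes g)\Longrightarrow(x\otimes g)(f\otimes y').
\]
Consider the following condition on objects $A,B$ of $\V_m$.
\begin{enumerate}
\item[(I)] For $1\leq k<m$, any two parallel $k$-cells of $A\otimes B$ with the
same projections are joined by an invertible constraint $(k+1)$-cell.
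\end{enumerate}
The existence of a joining cell is to be expected of a tensor product that is
weakly equivalent to the cartesian product. What (I) adds is invertibility. A
tensor product may be well behaved only on objects that are sufficiently free, and
we allow for this.

\begin{Definition}\label{def:inv}
A tower has \emph{invertible constraints} if each $\V_m$ with $m<n$ has a class
of objects $\A_m$ such that
\begin{enumerate}
\item[(a)] condition (I) holds for all $A,B\in\A_m$;
\item[(b)] each spherical cell of a pointed $X\in\V_m$ is the image of a spherical
cell under some pointed morphism $A\to X$ with $A\in\A_m$.
\end{enumerate}
\end{Definition}

One should think of $\A_m$ as consisting of all objects, or of the cofibrant ones.

\subsection{Cubical tensor products.}
Let $m\geq 3$. Suppose given invertible interchangers $\sigma(f,g)$ in
$A\otimes B$, for all $A,B\in\V_m$ and all 1-cells $f$ and $g$, that are natural
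in $A$ and $B$. This amounts to one invertible interchanger in
$\atwo\otimes\atwo$, where $\atwo$ and $\athree$ denote the free arrow and the
free composable pair. For composable 1-cells $f,f'$ and $g,g'$ consider the
equations
\begin{align}
\sigma(ff',g)&=f\sigma(f',g)\cdot\sigma(f,g)f', \tag{C1}\\
\sigma(f,gg')&=\sigma(f,g)g'\cdot g\sigma(f,g'), \tag{C2}
\end{align}
where each whiskering 1-cell is tensored with the appropriate object.

Put $\theta=\sigma(f,g)$ and $\theta'=\sigma(f',g')$, as in \eqref{eq:grid}.
Expanding $\sigma(ff',gg')$ in the two possible orders, and cancelling the two
invertible outer terms, gives
\begin{equation}\label{eq:middle}
(\theta f'g')\cdot(gf\theta')=(fg\theta')\cdot(\theta g'f').
\end{equation}
Now $\theta$ and $\theta'$ are 1-cells of consecutive homs $H$ and $H'$ of
$A\otimes B$. If $c$ is an interchanger for them in $H\otimes H'$, then the source
and target of the 3-cell $\mu c$ are the two sides of \eqref{eq:middle}. So
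$\mu c$ is an endomorphism, and it makes sense to require the following.
\begin{enumerate}
\item[(C3)] There is an interchanger $c$ for $\theta$ and $\theta'$ such that
$\mu c$ is an identity, or is joined to an identity by a 4-cell.
\end{enumerate}

\begin{Definition}
The tensor product on $\V_m$ is \emph{cubical} if it admits natural invertible
interchangers satisfying (C1), (C2) and (C3).
\end{Definition}

By naturality it is enough to check (C1) in $\athree\otimes\atwo$, (C2) in
$\atwo\otimes\athree$ and (C3) in $\athree\otimes\athree$.

\subsection{Examples.}\label{sec:examples}
Cartesian products satisfy (I) and are cubical. The Gray tensor product satisfies
(I), because $A\otimes_pB\to A\times B$ is locally fully faithful \cite{BGfact}.

On $\GCat$, condition (C3) says that the interchange 3-cell of $\theta$ and
$\theta'$ is an identity. Conditions (C1)--(C3) are modelled on the functoriality
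and interchange relations in Crans' presentation \cite{Crans99,Crans00}. They hold
for any tensor product on $\GCat$ that agrees with Gray's on ordinary categories.

Condition (C3) is mild. On $\GCat$ it follows from (C1) and (C2) whenever
$\athree\otimes\athree\to\athree\times\athree$ is a weak equivalence, for then
parallel 3-cells of $\athree\otimes\athree$ are equal. On $\V_m$ with $m>3$ it
follows from (C1) and (C2) whenever (I) holds for all objects of $\V_{m-1}$ and
$\V_m$. Indeed (I) in $\V_{m-1}$ provides $c$, and since $\athree$ has only
identity 3-cells, (I) in $\athree\otimes\athree$ joins $\mu c$ to the identity.

\section{Cells as discs}\label{sec:discs}

This section fixes the comparison with spaces and recalls some standard homotopy
theory. Spaces are compactly generated.

\subsection{Realisations.}
A \emph{realisation} of a tower consists of functors $|{-}|$ from each $\V_m$ to
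spaces, sending $1$ to a point, together with maps
\[
\varepsilon_1:|X(x,y)|\times\Delta^1\to|X|,\qquad
\varepsilon_2:|X(x,y)\otimes X(y,z)|\times\Delta^2\to|X|,
\]
natural in $X$, such that:
\begin{enumerate}
\item[(R1)] $\varepsilon_1(\xi,-)$ is a path from $x$ to $y$, and is constant when
$\xi$ is the identity of $x$;
\item[(R2)] the edges $01$, $12$ and $02$ of the triangle $\varepsilon_2(\xi,-)$
are the paths given by $p_1\xi$, $p_2\xi$ and $\mu\xi$;
\item[(R3)] the triangles given by $\xi\otimes 1_y$ and $1_x\otimes\xi$ are the
two degenerate triangles on the path given by $\xi\in|X(x,y)|$.
\end{enumerate}
We write $\varepsilon\xi$ for the path $\varepsilon_1(\xi,-)$. By (R2) there is a
natural homotopy, through paths from $x$ to $z$,
\begin{equation}\label{eq:mult}
\varepsilon\mu\;\simeq\;(\varepsilon p_1)(\varepsilon p_2),
\end{equation}
where the right side is concatenation. For pointed $X$ the map
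$\varepsilon:|\Omega X|\to\Omega|X|$ and the homotopy \eqref{eq:mult} are based.

Every tower has a canonical realisation. Define the \emph{nerve} of $X\in\V_m$ to
be the $m$-fold simplicial set given by $NX=X$ for $m=0$, and otherwise by
\[
(NX)_k=\coprod_{x_0,\dots,x_k}N\big(X(x_0,x_1)\otimes\dots\otimes X(x_{k-1},x_k)\big).
\]
Inner faces are given by composition, outer faces by projection and degeneracies
by identities; compare \cite{Leinster}. The \emph{classifying space} of $X$ is the
geometric realisation of $NX$, and the maps $\varepsilon_k$ are its structure maps.
The Segal maps of $NX$ are induced by the projections. If they are equivalences
throughout, then $NX$ is a weak $m$-category in the sense of Tamsamani
\cite{Tamsamani}, and this is how an object of $\V_m$ is regarded as a weak
$m$-category. Our main theorem holds for every realisation and does not need the
Segal condition.

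\subsection{Discs and spheres.}
Fix a realisation. By (R1) a map $K\to|X(x,y)|$ has a \emph{suspension}
$\Sigma K\to|X|$, where $\Sigma$ is the unreduced suspension. We record two facts.
The suspension of a nullhomotopic map is nullhomotopic. Concatenating a family of
paths with a fixed path, at either end, does not change the free homotopy class of
the resulting map on $\Sigma K$.

A $k$-cell of $X$ is an object of a $k$-fold iterated hom. Suspending $k$ times,
we obtain its \emph{disc} $D^k=\Sigma^k(\mathrm{pt})\to|X|$. In the same way a
parallel pair $u,v$ of $k$-cells gives a \emph{sphere}
\[
\Sph_X(u,v):S^k=\Sigma^k(S^0)\longrightarrow|X|
\]
whose hemispheres are the discs of $u$ and $v$. The disc of a cell $u\to v$
extends $\Sph_X(u,v)$ over $D^{k+1}$, and the disc of an identity cell $1_u$
factors through that of $u$. The disc of a spherical $k$-cell $a$ is constant on
the boundary. It therefore gives a based map $S^k\to|X|$, which we also call $a$.

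For maps $f,g$ out of a sphere we write $f\sim g$ if they are freely homotopic,
possibly after one of them is precomposed with a reflection. Let
$\eta_k:S^{k+1}\to S^k$ be the Hopf map for $k=2$, and its iterated suspension for
$k>2$. A reflection of $S^k$ carries the class of $\eta_k$ to $\pm\eta_k$, so
$f\sim g$ implies $f\eta_k\sim g\eta_k$.

\subsection{Maps from a product of spheres to a loop space.}\label{sec:torus}
Let $T=S^i\times S^j$ with $i,j\geq1$, let $d=i+j$, and let $\kappa:T\to S^d$
collapse the wedge $S^i\vee S^j$. For a pointed space $Y$, the based homotopy
classes $[T,\Omega Y]$ form a group. They coincide with the free homotopy classes
of maps into the identity component. We use the following standard facts, for
which see \cite[Chapters III and X]{Whitehead}.
\begin{enumerate}
\item[(T1)] The homomorphism $\kappa^*:\pi_d\Omega Y\to[T,\Omega Y]$ is injective.
Its image is central, and is the kernel of restriction to $S^i\vee S^j$.
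\item[(T2)] Suppose that $g,g':T\to\Omega Y$ agree outside a $d$-disc in the top
cell. Their restrictions to that disc form a sphere $\delta$ in $\Omega Y$, and
$g\,g'^{-1}=\kappa^*\delta$ for a suitable orientation.
\item[(T3)] For $\alpha\in\pi_i\Omega Y$ and $\beta\in\pi_j\Omega Y$, the
commutator of $\alpha\,\pr_1$ and $\beta\,\pr_2$ is
$\kappa^*\langle\alpha,\beta\rangle$, where $\langle\alpha,\beta\rangle$ is the
Samelson product. Up to sign, its adjoint is the Whitehead product of the adjoints
of $\alpha$ and $\beta$.
\end{enumerate}

\begin{Lemma}\label{lem:hopf}
Let $T=S^1\times S^1$, and let $\nu:T\to S^1$ have degree one on both axes. If
$\tilde u\in\pi_1\Omega Y$ is adjoint to $u\in\pi_2Y$, then
\[
(\tilde u\,\pr_1)(\tilde u\,\pr_2)(\tilde u\,\nu)^{-1}=\kappa^*\delta,
\]
where $\delta$ is adjoint to $\pm u\eta_2$.
\end{Lemma}

\begin{proof}
By naturality we may take $Y=S^2$ and $u$ the identity. The class $\delta$ exists
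by (T1). The Pontryagin ring $H_*(\Omega S^2)$ is polynomial on the class $x$ of
$\tilde u$ \cite{BS}. The map $(\tilde u\,\pr_1)(\tilde u\,\pr_2)$ sends the
fundamental class of $T$ to $\pm x^2$, while $\tilde u\,\nu$ factors through a
circle and sends it to $0$. So the Hurewicz image of $\delta$ is $\pm x^2$, a
generator of $H_2(\Omega S^2)\cong\mathbb Z$. Hence $\delta$ generates
$\pi_2\Omega S^2\cong\pi_3S^2=\mathbb Z\eta_2$.
\end{proof}

\section{Whitehead products and invertible cells}\label{sec:whitehead}

The cells constructed in this section are those of the iterated Eckmann--Hilton
argument, which has been studied in algebraic models of higher categories; see for
instance \cite{BMOSV}. We need to know that they are invertible, and we need to
identify the sphere that they form.

\begin{Proposition}\label{prop:whitehead}
Consider a tower of height $n$ with invertible constraints, and any realisation.
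Let $M\in\V_n$ be pointed, with spherical cells $a$ and $b$ of dimensions $p$ and
$q$, where $3\leq p\leq q$ and $p+q-1\leq n$. Then $M$ has parallel invertible
$(p+q-1)$-cells $u,v$, whose source and target are also invertible, such that
$\Sph_M(u,v)$ is homotopic up to sign to the Whitehead product $[a,b]$.
\end{Proposition}

\begin{proof}
Put $r=q-p$. We begin by choosing, for $j=p,p-1,\dots,0$, pointed objects
$A_j,B_j$ of $\V_{n-p+j}$ with spherical cells $a_j$ of dimension $j$ and $b_j$ of
dimension $j+r$. Take $A_p=B_p=M$, $a_p=a$ and $b_p=b$. For $1\leq j<p$, use
Definition~\ref{def:inv}(b) to choose $A_j\in\A_{n-p+j}$ and a pointed morphism
$A_j\to\Omega A_{j+1}$ sending some $a_j$ to $a_{j+1}$. Choose $B_j$ and $b_j$ in
the same way. Finally let $A_0=\Omega A_1$ and $B_0=\Omega B_1$, with $a_0=a_1$ and
$b_0=b_1$.

A \emph{$j$-pair} is a pointed object $X\in\V_{n-p+j}$ with pointed morphisms
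$\varphi:A_j\to X$ and $\psi:B_j\to X$. The $j$-pairs form a category. For
$j\geq1$ a $j$-pair induces a $(j-1)$-pair $(\Omega X,\varphi',\psi')$. By
induction on $j=1,\dots,p$ we construct parallel $(2j+r-1)$-cells
$u_j(\varphi,\psi)$ and $v_j(\varphi,\psi)$ of $X$, natural in the pair, such that:
\begin{enumerate}
\item[(i)] $u_j=v_j$ whenever $\varphi$ or $\psi$ is constant;
\item[(ii)] there is a free homotopy, \emph{natural in the pair}, between
$\Sph_X(u_j,v_j)$ and
\[
S^{2j+r-1}\xrightarrow{\ w\ }S^j\vee S^{j+r}
\xrightarrow{(\varphi a_j,\,\psi b_j)}|X|,
\]
where $w$ is the attaching map of the top cell of $S^j\times S^{j+r}$, suitably
oriented.
\end{enumerate}

\medskip\noindent\emph{The case $j=1$.} Here $a_0$ is an object and $b_0$ is an
$r$-cell. Define $r$-cells of $\Omega X$, that is, $(r+1)$-cells of $X$, by
\[
u_1=\mu(\varphi'a_0\otimes\psi'b_0),\qquad v_1=\mu(\psi'b_0\otimes\varphi'a_0).
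\]
These are the two whiskerings of $\psi b_1$ by $\varphi a_1$. The unit laws show
that they are parallel and satisfy (i).

For (ii), regard $D^r\times I\times I$ as the top cell of $S^1\times S^{r+1}$. The
first interval parametrises $S^1$, and $D^r$ together with the second interval
parametrises $S^{r+1}$. Cut $I\times I$ along its diagonal into triangles
$\Delta_-$ and $\Delta_+$, with middle vertices $(1,0)$ and $(0,1)$ respectively.
Applying $\varepsilon_2$ to the discs of $\varphi'a_0\otimes\psi'b_0$ and
$\psi'b_0\otimes\varphi'a_0$ gives natural maps $D^r\times\Delta_\mp\to|X|$. They
agree with $(\varphi a_1,\psi b_1)w$ along the short edges by (R2), and over
$\partial D^r$ by (R3). Along the diagonal they restrict to the discs of $u_1$ and
$v_1$. Thus the ball $D^r\times\Delta_-$ deforms one hemisphere of
$(\varphi a_1,\psi b_1)w$ into the disc of $u_1$, and the ball
$D^r\times\Delta_+$ deforms the other into the disc of $v_1$, in each case
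relative to the equator. This proves (ii).

\medskip\noindent\emph{The inductive step: cells.} Let $1\leq j<p$ and $d=2j+r$.
The inclusions $-\otimes *$ and $*\otimes-$ make each of $A_j\otimes B_j$ and
$B_j\otimes A_j$ into a $j$-pair. In each, the cells $u_j$ and $v_j$ have the same
projections, by naturality and (i). We have $d\leq n-p+j$, because
$j+q\leq p+q-1\leq n$. So (I) provides invertible constraint $d$-cells
\[
c:u_j\to v_j\ \text{ in }A_j\otimes B_j,\qquad
c':u_j\to v_j\ \text{ in }B_j\otimes A_j .
\]
Let $(X,\varphi,\psi)$ be a $(j+1)$-pair. By the unit laws, both
\[
F=\mu(\varphi'\otimes\psi'):A_j\otimes B_j\to\Omega X
\quad\text{and}\quad
F'=\mu(\psi'\otimes\varphi'):B_j\otimes A_j\to\Omega X
\]
are morphisms of $j$-pairs into $(\Omega X,\varphi',\psi')$. Hence
\begin{equation}\label{eq:uv}
u_{j+1}=Fc,\qquad v_{j+1}=F'c'
\end{equation}
are invertible $d$-cells of $\Omega X$ from $u_j(\varphi',\psi')$ to
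$v_j(\varphi',\psi')$. They are therefore parallel $(d+1)$-cells of $X$. If
$\varphi$ or $\psi$ is constant then $F$ and $F'$ factor through projections, so
that $u_{j+1}$ and $v_{j+1}$ are identities. This proves (i).

\medskip\noindent\emph{The inductive step: spheres.} Let $L$ be the limit of the
pointed spaces $|X|$ over all $(j+1)$-pairs, formed if need be in a larger
universe. A map or homotopy into $L$ is a natural family of maps or homotopies, so
it suffices to prove (ii) in $L$. There are maps $\varphi:|A_{j+1}|\to L$ and
$\psi:|B_{j+1}|\to L$. Write $\alpha:S^j\to\Omega L$ and
$\beta:S^{j+r}\to\Omega L$ for the adjoints of $\varphi a_{j+1}$ and
$\psi b_{j+1}$.

Let $T=S^j\times S^{j+r}$, and divide its top cell into a collar and an inner
disc. Using $a_j$ and $b_j$ on the wedge, the homotopy (ii) on the collar, and $c$
or $c'$ on the inner disc, we obtain based maps
\[
t:T\to|A_j\otimes B_j|,\qquad t':T\to|B_j\otimes A_j| .
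\]
The natural families $g=\varepsilon Ft$ and $g'=\varepsilon F't'$ are maps
$T\to\Omega L$. Since the homotopy (ii) is natural, they agree outside the inner
disc, where they are given by $u_{j+1}$ and $v_{j+1}$. By (T2) we have
$g\,g'^{-1}=\kappa^*\delta$, where the adjoint of $\delta\in\pi_d\Omega L$ is
homotopic up to sign to $\Sph(u_{j+1},v_{j+1})$.

On the other hand \eqref{eq:mult} gives
\[
g=\varphi_*(f_1)\,\psi_*(f_2),\qquad g'=\psi_*(f_2')\,\varphi_*(f_1'),
\]
where $f_1,f_1':T\to\Omega|A_{j+1}|$ and $f_2,f_2':T\to\Omega|B_{j+1}|$ are induced
by the projections of $t$ and $t'$. On the wedge, $f_1$ and $f_1'$ agree with
$\pr_1$ followed by the adjoint of $a_{j+1}$. Likewise $f_2$ and $f_2'$ agree with
$\pr_2$ followed by the adjoint of $b_{j+1}$. By (T1) each of these four maps
differs from the stated one by a class in the image of $\kappa^*$, and such classes
are central. So (T1) and (T3) yield
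\begin{equation}\label{eq:delta}
\delta=\langle\alpha,\beta\rangle+\varphi_*e+\psi_*e'
\end{equation}
for some $e\in\pi_d\Omega|A_{j+1}|$ and $e'\in\pi_d\Omega|B_{j+1}|$.

Evaluate \eqref{eq:delta} at the pair in which $X=A_{j+1}$, $\varphi$ is the
identity and $\psi$ is constant. There $\delta$ vanishes by (i), and so do
$\beta$ and $\psi_*e'$. Hence $e=0$, and symmetrically $e'=0$. Thus
$\delta=\langle\alpha,\beta\rangle$, and (ii) follows from (T3).

\medskip
To finish, take $u=u_p$ and $v=v_p$ for the $p$-pair $(M,1,1)$. They are
invertible by \eqref{eq:uv}. Their source and target are $u_{p-1}$ and $v_{p-1}$,
which are invertible for the same reason because $p-1\geq2$.
\end{proof}

\section{The case of cubical tensor products}\label{sec:cubical}

\subsection{Interchangers and the Hopf map.}
It is classical that the self-braiding of an object in a braided categorical group
corresponds to composition with the Hopf map; compare \cite{JS}. We need a version
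that holds in any tower and allows some whiskering. Fix a tower and a realisation.

\begin{Lemma}\label{lem:eta}
Let $X\in\V_k$ be pointed, with $k\geq3$. Let $h,h'$ be endomorphisms of the base
object, and let $\theta:h\Rightarrow h$ and $\theta':h'\Rightarrow h'$ be 2-cells
with $\theta h'=h\theta'$. If $c$ is an interchanger for $\theta$ and $\theta'$ in
$\Omega X\otimes\Omega X$, then $\mu c$ is an endomorphism and
\[
\Sph_X(\mu c,1)\;\sim\;\Sph_X(\theta',1)\,\eta_2 .
\]
\end{Lemma}

\begin{proof}
Put $\rho=\theta h'=h\theta'$. The source and target of $\mu c$ are both
$\rho\cdot\rho$.

Slit the square $I\times I$ along its diagonal, insert a bigon, and identify
opposite sides. The result is a torus $T$, and collapsing the bigon onto the
diagonal is a homotopy equivalence, by which we identify $T$ with $S^1\times S^1$.
Define $t:T\to|\Omega X\otimes\Omega X|$ as follows. On the two triangles use
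$\varepsilon_2$ of the composable pairs $(\theta\otimes h',h\otimes\theta')$ and
$(h\otimes\theta',\theta\otimes h')$. On the bigon use the disc of $c$. Regard
$\theta$, $\theta'$ and $\rho$ as loops in $|\Omega X|$. By (R3), and because the
projections of $c$ are identities, we have $p_1t=\theta\,\pr_1$ and
$p_2t=\theta'\,\pr_2$.

The map $\mu t$ sends \emph{both} triangles to the triangle of the composable pair
$(\rho,\rho)$. Let $t_0:T\to|\Omega X|$ agree with $\mu t$ on the triangles, and
be the disc of the identity cell on the bigon. Then $t_0$ factors through a single
triangle with its two short edges identified. This space collapses, from the
remaining edge, onto a circle mapped by $\rho$. Hence $t_0\simeq\rho\,\nu$, where
$\nu:T\to S^1$ has degree one on both axes.

Now pass to $\Omega|X|$. Let $\ell=\varepsilon h$ and $\ell'=\varepsilon h'$, and
define $\tilde u\in\pi_1\Omega|X|$ by the free homotopy
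$\varepsilon\rho\simeq\ell\,\tilde u\,\ell'$. Applying \eqref{eq:mult} to
$\rho=\theta h'$ and to $\rho=h\theta'$ gives
$\varepsilon\theta\simeq\ell\,\tilde u$ and
$\varepsilon\theta'\simeq\tilde u\,\ell'$. In particular the adjoint $u$ of
$\tilde u$ satisfies $u\sim\Sph_X(\theta',1)$. Using \eqref{eq:mult} once more,
\[
\ell^{-1}(\varepsilon\mu t)\ell'^{-1}\simeq(\tilde u\,\pr_1)(\tilde u\,\pr_2),
\qquad
\ell^{-1}(\varepsilon t_0)\ell'^{-1}\simeq\tilde u\,\nu .
\]
The maps on the left agree outside the bigon. The sphere formed by their
restrictions to the bigon has suspension homotopic to $\Sph_X(\mu c,1)$. The result
follows from (T1), (T2) and Lemma~\ref{lem:hopf}.
\end{proof}

\begin{Proposition}\label{prop:eta2}
Suppose that the tensor product on $\V_m$ is cubical, where $m\geq3$. Let
$P\in\V_{m+1}$, and let $u,v:h\Rightarrow k$ be invertible 2-cells of $P$ between
invertible 1-cells. Then $\Sph_P(u,v)\,\eta_2\,\eta_3:S^4\to|P|$ is nullhomotopic.
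\end{Proposition}

\begin{proof}
Base $P$ at the source $x$ of $h:x\to y$. Put $E=\Omega P\in\V_m$ and
$s=(u\cdot v^{-1})h^{-1}$. The triangle of the composable pair $(u\cdot v^{-1},v)$
in $P(x,y)$ shows that $\Sph_P(u,v)\sim\Sph_P(u\cdot v^{-1},1)$. By
\eqref{eq:mult}, whiskering with $h^{-1}$ changes a family of paths, up to
homotopy, by concatenation with a fixed path. Therefore
\begin{equation}\label{eq:s}
\Sph_P(u,v)\sim\Sph_P(s,1).
\end{equation}

From now on we regard $s$ as an invertible 1-cell of $E$ at the base object, and
whisker in $E$. For integers $i,j$ let
$\sigma_{i,j}:s^{i+j}\Rightarrow s^{i+j}$ be the image of $\sigma(s^i,s^j)$ under
$\mu:E\otimes E\to E$. Equations (C1) and (C2) become
\[
\sigma_{i+i',j}=s^i\sigma_{i',j}\cdot\sigma_{i,j}s^{i'},\qquad
\sigma_{i,j+j'}=\sigma_{i,j}s^{j'}\cdot s^j\sigma_{i,j'} .
\]
In particular $\sigma_{0,j}$ and $\sigma_{i,0}$ are invertible idempotents, hence
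identities. The first equation with $(i,i',j)=(-1,1,1)$, and the second with
$(i,j,j')=(-1,-1,1)$, now give
\[
\sigma_{-1,1}=(s^{-1}\sigma_{1,1}s^{-1})^{-1},\qquad
\sigma_{-1,-1}=(s^{-1}\sigma_{-1,1}s^{-1})^{-1}=s^{-2}\sigma_{1,1}s^{-2}.
\]
Thus the 2-cells $\theta=\sigma_{-1,-1}$ on $s^{-2}$ and $\theta'=\sigma_{1,1}$ on
$s^2$ satisfy $\theta s^2=s^{-2}\theta'$.

Apply (C3) in $E\otimes E$ with $f=g=s^{-1}$ and $f'=g'=s$, and push the result
forward along $\mu:E\otimes E\to E$. We obtain an interchanger $c$ for $\theta$
and $\theta'$ in $\Omega E\otimes\Omega E$ whose image $\mu c$ is an identity, or
is joined to one by a 4-cell. In either case $\Sph_E(\mu c,1)$ is nullhomotopic.
By Lemma~\ref{lem:eta} for $X=E$, so is $\Sph_E(\sigma_{1,1},1)\,\eta_2$.
Suspending, we find that
\begin{equation}\label{eq:null}
\Sph_P(\sigma_{1,1},1)\,\eta_3\ \text{ is nullhomotopic.}
\end{equation}

Finally apply Lemma~\ref{lem:eta} to $X=P$, taking both 1-cells to be $1_x$, both
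2-cells to be $s$, and $\sigma(s,s)$ as the interchanger. It gives
$\Sph_P(\sigma_{1,1},1)\sim\Sph_P(s,1)\,\eta_2$. Together with \eqref{eq:s} and
\eqref{eq:null}, this completes the proof.
\end{proof}

\begin{Theorem}\label{thm:main}
Consider a tower of height $n$ with invertible constraints, in which the tensor
product on $\V_m$ is cubical for some $m$ with $3\leq m\leq n-4$. Let $p,q\geq3$
satisfy $p+q=n-m+2$. Then for every realisation, every pointed $M\in\V_n$, and all
spherical cells $a$ and $b$ of $M$ of dimensions $p$ and $q$, we have
\[
[a,b]\circ\eta_{p+q-1}\circ\eta_{p+q}=0\qquad\text{in }\pi_{p+q+1}|M|.
\]
\end{Theorem}

\begin{proof}
The Whitehead product is symmetric up to sign, so we may assume $p\leq q$. Take
$u$ and $v$ as in Proposition~\ref{prop:whitehead}. They are 2-cells of a
$(p+q-3)$-fold iterated hom $P$ of $M$, and $P\in\V_{m+1}$ since
$n-(p+q-3)=m+1$. They are invertible, as are their source and target. By
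Proposition~\ref{prop:eta2} the map $\Sph_P(u,v)\,\eta_2\,\eta_3$ is
nullhomotopic. Suspending $p+q-3$ times shows that
$\Sph_M(u,v)\,\eta_{p+q-1}\,\eta_{p+q}$ is nullhomotopic. As
$\Sph_M(u,v)\sim[a,b]$, and a based map of a sphere that is freely nullhomotopic
represents zero, the theorem follows.
\end{proof}

\begin{Remark}
Nothing was assumed about inverses in $M$. Nor did we use much associativity. The
proofs involve only the bifunctors $\otimes$ with unit $1$, the maps $\mu$ with
their unit laws, and the associativity of whiskering by 1-cells. They therefore
apply unchanged to skew or lax monoidal enrichment having these properties.
\end{Remark}

\subsection{No model for a wedge of spheres.}
We write $Y_{\leq n}$ for the $n$-th Postnikov section of a space $Y$.

\begin{Corollary}\label{cor:wedge}
Under the hypotheses of Theorem~\ref{thm:main}, let $q=n-m-1$ and $Y=S^3\vee S^q$.
\begin{enumerate}
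\item[(a)] For no realisation and no pointed $M\in\V_n$ is there a based map
$|M|\to Y_{\leq n}$ that sends the classes of two spherical cells to the
inclusions $\iota\in\pi_3Y$ and $\iota'\in\pi_qY$.
\item[(b)] There is no $M\in\V_n$ whose nerve is a Tamsamani $n$-category
equivalent to the fundamental $n$-groupoid of $Y$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Hilton's theorem \cite{Hilton}, composition with $[\iota,\iota']$ embeds
$\pi_{q+4}(S^{q+2})$ as a direct summand of $\pi_{q+4}Y$. The former group has
order two and is generated by $\eta_{q+2}\eta_{q+3}$ \cite{Toda}. So
$[\iota,\iota']\eta_{q+2}\eta_{q+3}$ is non-zero. It remains so in $Y_{\leq n}$,
because $q+4=n-m+3\leq n$. Part (a) now follows from Theorem~\ref{thm:main} with
$p=3$.

For (b) we use two results of \cite{Tamsamani}, which rest on \cite{Segal}. First,
an $n$-category equivalent to the fundamental $n$-groupoid of $Y$ is an
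$n$-groupoid whose geometric realisation is weakly equivalent to $Y_{\leq n}$.
Second, for an $n$-groupoid $\Phi$ with object $x$, the hom $\Phi(x,x)$ is an
$(n-1)$-groupoid and the canonical map $|\Phi(x,x)|\to\Omega|\Phi|$ is a weak
equivalence.

Suppose that $M$ were as in (b), and use the classifying space as realisation.
The first result gives a weak equivalence $|M|\to Y_{\leq n}$, which we may take
to be based at an object of $M$. By the second, the map
$|\Omega^kM|\to\Omega^k|M|$ is a weak equivalence for $k\leq n$. Every component
of a classifying space contains an object, so every element of $\pi_k|M|$ is the
class of a spherical $k$-cell. This contradicts (a).
\end{proof}

\subsection{No continuation beyond Gray-categories.}
The case $m=3$ concerns a single tensor product on $\GCat$, and shows that no
later choice can repair it.

\begin{Corollary}\label{cor:crans}
Equip $\GCat$ with a cubical monoidal structure with unit $1$, for instance any
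one that extends the Gray tensor product of ordinary categories. Continue to a
tower of height $n\geq7$ with invertible constraints. Then the fundamental
$n$-groupoid of $S^3\vee S^{n-4}$ is not equivalent to the nerve of any object of
$\V_n$. In particular $\V_n$ does not model all weak $n$-categories, or even all
homotopy $n$-types.
\end{Corollary}

\begin{proof}
This is Corollary~\ref{cor:wedge}(b) with $m=3$.
\end{proof}

Thus there is no way to complete Crans' programme in which the constraint cells
are isomorphisms, the interchangers are cubical and every weak $n$-category has a
model. Letting $m$ vary in Corollary~\ref{cor:wedge}, we see that in an infinite
tower with invertible constraints that models all weak $n$-categories for all $n$,
no tensor product after the one on $\V_2$ is cubical.

\subsection{Simpson's objection to strict 3-groupoids.}
Simpson \cite{Simpson} showed that the 3-type of $S^2$ is not realised by any
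strict 3-groupoid, even when inverses are only required to be weak. The reason is
that strict interchange forces $\eta$ to act trivially on $\pi_2$. Gray-categories
escape this by replacing the middle four interchange with an isomorphism.

The grid \eqref{eq:grid} reintroduces a strict middle four interchange, this time
for the interchangers themselves. In \cite{BG} that equation obstructs
biclosedness. Proposition~\ref{prop:eta2} shows that imposing it also has a
homotopical cost, one dimension above Simpson's. There is, however, a difference.
Simpson's argument applies to every 2-cell with identity boundary, whereas the
interchanger $\sigma(s,s)$ has boundary $s^2$, and a strict inverse is needed to
remove that boundary. So the cost is paid only on strictly invertible cells.
Proposition~\ref{prop:whitehead} shows that such cells cannot be avoided, since
invertible constraints produce them in homotopically essential classes. This
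happens first for a Whitehead product of two 3-cells, which lies in dimension 5,
and that is why our obstruction appears in dimension 7.

\end{document}
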